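\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{\bf Edge-spectral supersaturation for color-critical graphs:\\ A short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $\chi(F)=r+1\geq4$. Fang, Lin, and Zhai showed that an $m$-edge graph with no isolated vertices and with spectral radius at least $\sqrt{(1-1/r)2m}$ either is a regular complete $r$-partite graph or contains at least $(\gamma_F-o(1))m^{(|F|-2)/2}$ copies of $F$, where the constant $\gamma_F$ is optimal. We give a short proof of this theorem, including the optimal constant and the exceptional family. The only extremal result we use is Tur\'an's theorem; no removal lemma or stability theorem is needed. The proof weights the vertices by the squared Perron vector and maximizes a single function over vertex subsets. It never considers the spectrum of a subgraph.
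\end{abstract}

\section{Introduction}

Supersaturation results count the copies of a graph $F$ that appear once the extremal threshold for $F$ is passed. Write $N_F(G)$ for the number of copies of $F$ in $G$, and let $f=|F|$ and $\chi(F)=r+1$. Erd\H{o}s and Simonovits \cite{ES} proved that $N_F(G)=\Omega(n^f)$ if $G$ has $n$ vertices and its edge density exceeds $1-1/r$ by a fixed amount.

More is known when $F$ is \emph{color-critical}, that is, when $\chi(F-e)=r$ for some edge $e$. Let $T_{n,r}$ be the Tur\'an graph, and let $c(n,F)$ be the least number of copies of $F$ created by adding one edge to it. Extending a theorem of Simonovits \cite{Sim}, Mubayi \cite{Mub} showed that for $r\geq2$ and large $n$, every $n$-vertex graph with more edges than $T_{n,r}$ has at least $c(n,F)$ copies of $F$. A direct count \cite{Mub} gives
\begin{equation}\label{eq:alpha}
c(n,F)=\alpha_Fn^{f-2}+O(n^{f-3}),
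\end{equation}
and this defines the constant $\alpha_F>0$.

\subsection{Edge-spectral supersaturation for color-critical graphs}

In the edge-spectral setting, one fixes the number $m$ of edges and imposes a condition on the adjacency spectral radius $\rho(G)$. Nikiforov \cite{Nik} proved that $\rho(G)\leq\sqrt{(1-1/r)2m}$ for $K_{r+1}$-free graphs. Li, Liu, and Zhang \cite{LLZcrit} obtained the same bound for $F$-free graphs when $F$ is color-critical, $r\geq3$, and $m$ is large. In \cite{LLZnosal}, they showed that exceeding the bound forces $\Omega(m^{(r-1)/2})$ copies of $K_{r+1}$, and they raised the counting problem for color-critical graphs. For $r\geq3$, it was solved by Fang, Lin, and Zhai.

\begin{thm}[Fang, Lin, and Zhai {\cite[Theorem 1.8]{FLZ}}]\label{thm:main}
Let $F$ be an $f$-vertex color-critical graph with $\chi(F)=r+1\geq4$, and put $\gamma_F:=\big(\frac{2r}{r-1}\big)^{(f-2)/2}\alpha_F$. Given $\varepsilon>0$, the following holds for all sufficiently large $m$. If $G$ has $m$ edges, has no isolated vertices, and satisfies $\rho(G)\geq\sqrt{(1-1/r)2m}$, then either $G$ is a regular complete $r$-partite graph, or
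\[
N_F(G)\geq(\gamma_F-\varepsilon)\,m^{(f-2)/2}.
\]
Neither the exponent nor the constant $\gamma_F$ can be increased.
\end{thm}

The proof in \cite{FLZ} first establishes edge-spectral supersaturation and stability theorems for graphs with few copies of $F$. These rest on progressive induction, the graph removal lemma, the Erd\H{o}s--Frankl--R\"odl theorem, and earlier spectral stability results, including those of \cite{LLZess}. It then passes to an $\varepsilon$-core by repeated deletions and eliminates several kinds of irregular vertices by pointwise estimates on the Perron vector. Chen and Li \cite{CL} used the same framework to obtain a sharp count above the threshold. Li \cite{Li} gave a different proof of the $F$-free result of \cite{LLZcrit}. He derived it from a weighted Tur\'an theorem, whose proof uses the removal lemma and the Erd\H{o}s--Simonovits stability theorem.

\subsection{An elementary approach}

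We prove Theorem \ref{thm:main} from Tur\'an's theorem, the Cauchy--Schwarz inequality, and averaging. The general supersaturation and stability theorems of \cite{FLZ} are neither used nor reproved.

We give each vertex $v$ the weight $x_v^2$, where $\bm x$ is a unit Perron vector of $G$. This weighting goes back to Edwards and Elphick \cite{EE} and Nikiforov \cite{Nik}. Li \cite{Li} applied it to general forbidden graphs, together with a bound from \cite{LLZess} on the largest weight, and his work is the closest to ours in method. Three observations make the rest of our argument short.
\begin{itemize}
\item A vertex set maximizing one quadratic function has almost all the weight, has large weighted minimum degree, and is not $r$-partite (Step 1). This replaces the deletion procedures.
\item The products $x_ux_v$ are nearly constant on most edges, and the three products on a triangle determine the coordinates at its vertices. Hence the weights are nearly uniform (Step 2). This gives the sharp constant before any partition has been found.
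\item With a large minimum degree, a Tur\'an partition can be read off from one typical $r$-clique (Step 3). This replaces the removal lemma and the stability theorems.
\end{itemize}
Step 1 is a weighted form of the familiar removal of low-degree vertices, and sorting vertices by their neighbors in a clique is also a standard device. Steps 4 and 5 follow the usual way of completing a stability argument for a color-critical graph; see \cite{Sim,Mub,PY}.

\section{Preliminaries}

From now on, $F$ is fixed as in Theorem \ref{thm:main}, and
\[
\theta:=1-\frac1r\geq\frac23.
\]
Let $G=(V,E)$ be a graph and let $\bm p=(p_v)_{v\in V}$ be a probability vector. \emph{Random vertices} are always drawn independently according to $\bm p$. For $X\subseteq V$, put
\[
p(X):=\sum_{v\in X}p_v,\qquad e_p(X):=2\sum_{uv\in E(G[X])}p_up_v .
\]
Thus $e_p(X)$ is the probability that two random vertices lie in $X$ and are adjacent. For $v\in V$, let $\kappa_p(v)$ be the probability that $v$ and $r$ random vertices are pairwise adjacent.

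\subsection{Two estimates for the Perron vector}

Up to the constant, part (i) of the next lemma is due to Li, Liu, and Zhang \cite{LLZess}. Our proof begins with the same count of walks as in \cite[Section 2]{FLZ}, but does not separate large and small coordinates. Part (ii) is the Cauchy--Schwarz step of \cite{EE,Nik} with its error term retained.

\begin{lem}\label{lem:perron}
Let $G$ have $m\geq1$ edges, put $\psi:=\sqrt{2m/\theta}$, and suppose that $\rho:=\rho(G)\geq\sqrt{2\theta m}=\theta\psi$. Let $\bm x$ be a non-negative unit eigenvector for $\rho$, and put $p_v:=x_v^2$. Then

{\rm (i)} $p_v\leq3/\psi$ for every $v\in V$;

{\rm (ii)} $2\sum_{uv\in E}(x_ux_v-1/\psi)^2\leq e_p(V)-\theta$. In particular, $e_p(V)\geq\theta$.
\end{lem}

\begin{proof}
(i) Let $M=x_w$ be the largest coordinate. Since $(M-x_u)(M-x_v)\geq0$, we have $x_u+x_v\leq M+x_ux_v/M$. Using $2\sum_{uv\in E}x_ux_v=\rho$, we get
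\[
\rho^2M=\sum_{u\in N(w)}\sum_{v\in N(u)}x_v\leq\sum_{uv\in E}(x_u+x_v)\leq mM+\frac{\rho}{2M}.
\]
As $m\leq\rho^2/(2\theta)\leq3\rho^2/4$, it follows that $M^2\leq2/\rho\leq3/\psi$.

(ii) The left-hand side equals $e_p(V)-2\rho/\psi+2m/\psi^2$, which is at most $e_p(V)-2\theta+\theta$.
\end{proof}

\subsection{Graphs with few copies of $F$}

The next two lemmas hold for every graph $G$ and every probability vector $\bm p$. They are weighted forms of the classical blow-up and sampling arguments \cite{Erd,ES}; compare also \cite[Theorem 5.1]{Li}.

\begin{lem}\label{lem:clique}
If all entries of $\bm p$ are at most $\mu$, then every $v\in V$ satisfies
\[
\kappa_p(v)^{2^f}\leq f^2\mu+f!\,N_F(G)\,\mu^{f-1}.
\]
\end{lem}

\begin{proof}
Let $z$ be an end of a critical edge of $F$. Then $\chi(F-z)=r$, so $F$ is a spanning subgraph of a complete $(r+1)$-partite graph $K$ in which $\{z\}$ is a class. For a graph $J$ containing $z$, send $z$ to $v$ and the other vertices of $J$ to random vertices of $G$. Let $t(J)$ be the probability that this map is a homomorphism. In particular, $t(K_{r+1})=\kappa_p(v)$.

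Suppose that $J'$ is obtained from $J$ by adding a non-adjacent twin of a vertex $y\neq z$. Given the images of $V(J)\setminus\{y\}$, if the conditional probability of a homomorphism is $Y$ for $J$, then it is $Y^2$ for $J'$. Hence $t(J')=\mathbb E[Y^2]\geq t(J)^2$. Since $K$ arises from $K_{r+1}$ by fewer than $f$ such steps,
\[
t(F)\geq t(K)\geq\kappa_p(v)^{2^f}.
\]
On the other hand, the random map on $V(F)$ fails to be injective with probability at most $f^2\mu$. There are at most $f!\,N_F(G)$ injective homomorphisms, and each occurs with probability at most $\mu^{f-1}$.
\end{proof}

\begin{lem}\label{lem:turan}
Let $k\geq2$ be an integer. If $\kappa_p(v)\leq k^{-(r+2)}$ for all $v\in V$, then every $X\subseteq V$ satisfies
\[
e_p(X)\leq\theta\,p(X)^2+\frac2{k-1}.
\]
\end{lem}

\begin{proof}
Take random vertices $w_1,\dots,w_k$. Let $\Gamma$ be the graph on $I:=\{i:w_i\in X\}$ in which $ij$ is an edge when $w_iw_j\in E$. By the union bound, $\Gamma$ contains $K_{r+1}$ with probability at most $1/k$, and in that case we use $2e(\Gamma)\leq k^2$. Otherwise, Tur\'an's theorem gives $2e(\Gamma)\leq\theta|I|^2$. Therefore
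\[
k(k-1)\,e_p(X)=\mathbb E[2e(\Gamma)]\leq\theta\,\mathbb E\big[|I|^2\big]+k\leq\theta k(k-1)\,p(X)^2+2k.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Optimality follows from the example in \cite{FLZ}. Add one edge to $T_{n,r}$, where $r\mid n$. The resulting graph has $2m=\theta n^2+2$, so $\rho^2\geq(2m/n)^2>2\theta m$. By \eqref{eq:alpha}, it contains $c(n,F)=(\gamma_F+o(1))m^{(f-2)/2}$ copies of $F$.

Suppose that the lower bound fails for some $\varepsilon>0$. Then there is a sequence of counterexamples $G=(V,E)$ with $m\to\infty$. All asymptotic notation refers to this sequence, and all estimates are uniform in the vertices involved. Define $\psi$, $\bm x$, and $\bm p$ as in Lemma \ref{lem:perron}. Note that
\[
\gamma_Fm^{(f-2)/2}=\alpha_F\psi^{f-2},\qquad\text{and hence}\qquad N_F(G)=O(\psi^{f-2}).
\]
By Lemma \ref{lem:perron}(i), we may apply Lemma \ref{lem:clique} with $\mu=3/\psi$, which gives $\max_v\kappa_p(v)=o(1)$. Thus Lemma \ref{lem:turan} applies with some $k\to\infty$. Setting $\eta:=\sqrt{2/(k-1)}$, we have $0<\eta=o(1)$ and
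\begin{equation}\label{eq:upper}
e_p(X)\leq\theta\,p(X)^2+\eta^2\qquad\text{for all }X\subseteq V.
\end{equation}

\medskip
\textbf{Step 1: Reduction to large weighted minimum degree.}
Choose $S\subseteq V$ to maximize
\[
g(S):=e_p(S)-(\theta-\eta)\,p(S)^2.
\]
Vertices of weight zero do not affect $g$, so we may assume that $S$ contains none. By Lemma \ref{lem:perron}(ii),
\begin{equation}\label{eq:g}
g(S)\geq g(V)=\eta+\big(e_p(V)-\theta\big)\geq\eta.
\end{equation}

\begin{claim}\label{cl:degree}
We have $p(S)=1-o(1)$, and $p(N(v)\cap S)\geq\theta-o(1)$ for every $v\in S$.
\end{claim}

\begin{proof}
By \eqref{eq:upper} and \eqref{eq:g}, we have $\eta\leq g(S)\leq\eta\,p(S)^2+\eta^2$, so $p(S)^2\geq1-\eta$. For $v\in S$, maximality gives
\[
0\leq g(S)-g(S\setminus\{v\})=2p_v\Big(p(N(v)\cap S)-(\theta-\eta)\big(p(S)-\tfrac12p_v\big)\Big).
\]
The second assertion follows because $0<p_v\leq3/\psi=o(1)$.
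\end{proof}

\begin{claim}\label{cl:partite}
The graph $G[S]$ is not $r$-partite.
\end{claim}

\begin{proof}
Suppose that $S$ is partitioned into independent sets $S_1,\dots,S_r$, some possibly empty. Then
\begin{equation}\label{eq:partite}
e_p(S)\leq p(S)^2-\sum_{i=1}^rp(S_i)^2\leq\theta\,p(S)^2,
\end{equation}
so $g(S)\leq\eta\,p(S)^2\leq\eta$. Comparing with \eqref{eq:g}, we find that $p(S)=1$, that $e_p(V)=\theta$, and that equality holds throughout \eqref{eq:partite}.

Lemma \ref{lem:perron}(ii) now gives $x_ux_v=1/\psi$ for every edge $uv$. Since $G$ has no isolated vertices, all weights are positive, and so $S=V$. Equality in \eqref{eq:partite} then means that $G$ is complete $r$-partite and that each class has weight $1/r$. As $r\geq3$, any two vertices $u,v$ have a common neighbor $w$, and $x_ux_w=x_vx_w$ yields $x_u=x_v$. The classes therefore have equal sizes. Thus $G$ is a regular complete $r$-partite graph, which is not a counterexample.
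\end{proof}

\medskip
\textbf{Step 2: From weights to cardinalities.}
We show that almost all the weight lies on vertices of weight close to $1/\psi$.

\begin{claim}\label{cl:uniform}
There is a set $R\subseteq S$ of size $n=(1+o(1))\psi$ such that every vertex of $S$ has at least $(\theta-o(1))n$ neighbors in $R$.
\end{claim}

\begin{proof}
Call an edge $uv$ \emph{bad} if $|x_ux_v-1/\psi|>\sqrt\eta/\psi$. A bad edge satisfies $x_ux_v\leq2\eta^{-1/2}|x_ux_v-1/\psi|$. By Lemma \ref{lem:perron}(ii) and \eqref{eq:upper}, two random vertices form a bad edge with probability
\begin{equation}\label{eq:bad}
2\sum_{uv\text{ bad}}(x_ux_v)^2\leq\frac4\eta\big(e_p(V)-\theta\big)\leq4\eta.
\end{equation}
Let $R$ be the set of vertices of $S$ that lie in a triangle with no bad edge. If $u\in R$ and $uvw$ is such a triangle, then
\begin{equation}\label{eq:flat}
p_u=\frac{(x_ux_v)(x_ux_w)}{x_vx_w}=\frac{1+o(1)}{\psi}.
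\end{equation}

By Claim \ref{cl:degree}, the common neighborhood of any two vertices of $S$ has weight at least $2\theta-1-o(1)$. Hence, for each $u\in S$, two random vertices form a triangle with $u$ with probability at least $\theta(2\theta-1)-o(1)\geq1/5$. If $u\in S\setminus R$, every such triangle has a bad edge. By \eqref{eq:bad}, three random vertices span a bad edge with probability at most $12\eta$. Consequently, $p(S\setminus R)\leq60\eta$.

Claim \ref{cl:degree} now gives $p(R)=1-o(1)$ and $p(N(v)\cap R)\geq\theta-o(1)$ for all $v\in S$. Together with \eqref{eq:flat}, this proves the claim.
\end{proof}

The Perron vector is not needed any further. Since $N_F(G)=O(n^{f-2})$, Lemma \ref{lem:clique}, applied to the uniform distribution on $R$, shows that
\begin{equation}\label{eq:few}
N(v)\cap R\ \text{ contains }o(n^r)\text{ copies of }K_r,\quad\text{for every }v\in S.
\end{equation}

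\medskip
\textbf{Step 3: Construction of a Tur\'an partition.}
Given disjoint classes $V_1,\dots,V_r$, a \emph{missing pair} is a pair of non-adjacent vertices in different classes.

\begin{claim}\label{cl:partition}
There is a partition $R=V_1\cup\dots\cup V_r$ with $|V_i|=n/r+O(1)$ for all $i$ and with $o(n^2)$ missing pairs.
\end{claim}

\begin{proof}
By Claim \ref{cl:uniform}, any $j\leq r-1$ vertices of $R$ have at least $(1-j/r-o(1))n$ common neighbors in $R$. Choosing vertices one at a time, we find $\Omega(n^r)$ ordered $r$-cliques $Q=(v_1,\dots,v_r)$ in $R$. For each such $Q$, define
\[
W:=R\cap\bigcap_{j=1}^rN(v_j),\qquad U_i:=R\cap\bigcap_{j\neq i}N(v_j)\quad(1\leq i\leq r).
\]
Let $q$ be the number of ordered $(r+1)$-cliques in $R$. By \eqref{eq:few}, we have $q=o(n^{r+1})$. Clearly $\sum_Q|W|=q$. Moreover, $\sum_Qe(G[U_i])\leq nq$, because an edge in $U_i$ forms an $(r+1)$-clique with $Q-v_i$, and there are at most $n$ choices for $v_i$. By averaging, some $Q$ satisfies
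\[
n|W|+\sum_{i=1}^re(G[U_i])=O(nq/n^r)=o(n^2).
\]

Fix this $Q$. Since $U_i\cap U_j=W$ for $i\neq j$, the $r$ sets $U_i\setminus W$ are disjoint. Each has at least $n/r-o(n)$ vertices and spans $o(n^2)$ edges. After assigning or moving $o(n)$ vertices, we obtain a partition of $R$ into classes of size $n/r+O(1)$, with $o(n^2)$ edges inside the classes. By Claim \ref{cl:uniform}, the set $R$ spans at least $(\theta-o(1))n^2/2$ edges, while at most $\theta n^2/2$ pairs join different classes. So only $o(n^2)$ pairs are missing.
\end{proof}

\medskip
\textbf{Step 4: Assigning a class to every vertex of $S$.}

\begin{claim}\label{cl:type}
For every $v\in S$, there is an index $i(v)$ such that $v$ is adjacent to all but $o(n)$ vertices of $R\setminus V_{i(v)}$.
\end{claim}

\begin{proof}
Consider the $\prod_{i=1}^r|N(v)\cap V_i|$ ways of choosing one neighbor of $v$ in each class. By Claim \ref{cl:partition}, only $o(n^r)$ choices contain a missing pair. Every other choice is an $r$-clique in $N(v)\cap R$, so by \eqref{eq:few} the product is $o(n^r)$. Hence $|N(v)\cap V_i|=o(n)$ for some $i=i(v)$. By Claim \ref{cl:uniform}, the vertex $v$ then has at least $(\theta-o(1))n$ neighbors among the $\theta n+O(1)$ vertices of $R\setminus V_{i(v)}$.
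\end{proof}

\medskip
\textbf{Step 5: Counting the copies of $F$ through one edge.}
By Claim \ref{cl:partite}, the map $v\mapsto i(v)$ is not a proper coloring of $G[S]$. So there is an edge $uv$ of $G[S]$ with, say, $i(u)=i(v)=1$. Put $u$ and $v$ into $V_1$, removing them from any other class. Then discard $O(1)$ other vertices so that all classes have the same size. Let $T$ be the complete $r$-partite graph on these classes. It has $n+O(1)$ vertices, so by \eqref{eq:alpha} the graph $T+uv$ contains $(\alpha_F+o(1))n^{f-2}$ copies of $F$. All of them contain the edge $uv$, since $\chi(F)>r$.

Such a copy lies in $G$ unless it uses a missing pair. By Claim \ref{cl:type}, there are $o(n)$ missing pairs containing $u$ or $v$, and each lies in $O(n^{f-3})$ of the copies. By Claim \ref{cl:partition}, there are $o(n^2)$ other missing pairs, and each lies in $O(n^{f-4})$ of the copies. Since $n=(1+o(1))\psi$, we conclude that
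\[
N_F(G)\geq(\alpha_F-o(1))\,n^{f-2}=(\gamma_F-o(1))\,m^{(f-2)/2}.
\]
This contradicts the choice of $G$ and proves the theorem.
\end{proof}

\section{Concluding remarks}

Because it avoids the removal lemma, the proof also gives a polynomial error term. If $N_F(G)\leq\gamma_Fm^{(f-2)/2}$, then Lemma \ref{lem:clique} gives $\max_v\kappa_p(v)=O(\psi^{-2^{-f}})$, so $k$ can be taken to grow as a fixed positive power of $m$. Every later relative error is bounded by a constant times a fixed positive power of $\eta+1/\psi$. Thus $\varepsilon$ in Theorem \ref{thm:main} may be replaced by $m^{-a}$ for some $a=a(F)>0$. We have not tried to optimize $a$.

The assumption $r\geq3$ enters in Lemma \ref{lem:perron}(i), in the equality case of Claim \ref{cl:partite}, and in the supply of triangles in Claim \ref{cl:uniform}. It cannot be dropped: the join of an edge with a large independent set has $\rho>\sqrt m$ and contains no $C_5$. For edge-spectral supersaturation when $\chi(F)=3$, see \cite{FLZtri}.

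\end{document}
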